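# Exact Large-$N$ Rényi Entropies and Entanglement Spectrum of Interacting Thermal Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ Rényi entropies of a subsystem of the thermal $\mathcal U(N)$ Bose–Hubbard model, at any repulsion and any positive temperature. They are given by the minimum of a strictly convex functional of a potential that depends on both position and imaginary time. For integer index $q\ge2$ we prove this on every finite lattice, obtain the term of order $N^0$, and bound the error per site uniformly in the volume. The static potential of Chakraborty and Sensarma underestimates the second Rényi entropy by an amount proportional to $N$ whenever the subsystem is coupled to its complement. For an interval of an open chain we dispense with replicas and prove the formula for every real $q>0$. The limit is analytic in $q$. We also find the lowest entanglement level in each $\mathcal U(N)$ sector up to a bounded error. The main tool in one dimension is total positivity of the one-particle kernel of the reduced density matrix.

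## I. Introduction

Rényi entropies measure how the weight of a reduced density matrix is spread over its spectrum. For free bosons they follow from a correlation matrix [1]. For interacting bosons, the limit of many species is one of the few analytical approaches available in every dimension.

Chakraborty and Sensarma [2] applied this limit to the second Rényi entropy of a thermal lattice Bose gas. They noted that their saddle point equation depends on imaginary time, and averaged over this dependence to obtain a static self-consistent potential. The error of this step was not estimated, and fluctuations were left for future work.

Saddle points on replicated space-times have also been studied for the $O(N)$ model [3,4] and for fermionic models [5,6]. References [4,6] argue that the von Neumann entropy needs only the unreplicated saddle, and Ref. [6] points out that Rényi entropies require a new one that breaks time translation invariance. These treatments assume that a chosen saddle dominates, and they reach non-integer indices by analytic continuation. That step needs justification, since large-$N$ vector models can have instabilities as the index is varied [7]. The loop and Hubbard–Stratonovich representations that we use, and the large-$N$ limit of the Bose gas without an entanglement cut, are discussed in Ref. [8].

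In this paper we remove the static approximation in every dimension, and the analytic continuation in one dimension. We find the following.

1. For integer index, on any finite lattice, the replica saddle is unique, replica symmetric and dominant. We obtain the entropy up to $O(1/N)$.
2. The saddle is never static across a nontrivial cut. The formula of Ref. [2] is a strict lower bound on the entropy per species, and it differs from the true value already at first order in the interaction.
3. For an interval of an open chain, the same variational formula holds for every real index and has no transition in the index. It comes from a formula for the entanglement spectrum resolved by $\mathcal U(N)$ representations.

The third result combines Fomin's theorem on planar networks [9] with Howe duality [10]. Howe duality has been used to diagonalize multicomponent Bose–Hubbard models [11], and the use of highest weight vectors for exponential estimates is familiar from quantum state estimation [12]. We know of no earlier proof of any of the three results.

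Section II treats free bosons in a time-dependent potential, and Section III introduces the interacting model. Section IV deals with integer indices and Section V with the static approximation. Section VI treats the chain. We conclude in Section VII.

## II. Rényi entropies of Gaussian operators

Let $\Lambda=A\cup B$ be a finite set of sites, with $A\cap B=\emptyset$ and $m=|A|\geq1$. The one-particle Hamiltonian $h$ is a real symmetric matrix with $h_{rs}\le0$ for $r\ne s$. Its diagonal is arbitrary and includes the chemical potential $-\mu$.

A potential is an element $V$ of $\mathcal H=L^2([0,\beta];\mathbb R^\Lambda)$, with $\langle V,V'\rangle=\int_0^\beta d\tau\sum_rVV'$. We also allow complex potentials $V+i\eta$. Let $T(\tau,\tau')$ be the time-ordered exponential of $-(h+V)$ from $\tau'$ to $\tau$, and put $T=T[V]=T(\beta,0)$.

Expanding in the hopping writes each $T_{rs}$ as the integral of $e^{-\langle V,\ell\rangle}$ against a positive measure on paths. Here $\ell(r,\tau)$ is the occupation number of the path. In particular, $|T[V+i\eta]|\le T[V]$ entrywise.

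Let $\mathcal D$ be the open set of real $V$ for which $T_{BB}$ has spectral radius below one. It is convex, being the set on which the convex function $\sum_k\operatorname{tr}T_{BB}^k/k$ is finite. Write $\Gamma$ for second quantization. For $\operatorname{Re}V\in\mathcal D$,

$$
\sigma[V]:=\operatorname{Tr}_B\Gamma(T)=Z_B\,\Gamma(K),\tag{1}
$$

$$
Z_B=\det(1-T_{BB})^{-1},\qquad K=T_{AA}+T_{AB}(1-T_{BB})^{-1}T_{BA}.
$$

For small $T_{BB}$ this is a Gaussian integral of the coherent state kernel $e^{\bar zTw}$. The matrix elements of both sides are power series in the entries of $T$ with nonnegative coefficients, so the identity extends to $\operatorname{Re}V\in\mathcal D$.

The reflection $\tau\to\beta-\tau$ transposes $T$ and $K$. We call $V$ *symmetric* if it is invariant under this reflection, and denote the symmetric part of $\mathcal D$ by $\mathcal D_s$. For $V\in\mathcal D_s$, the matrix $T=T(\beta/2,0)^{\mathsf T}T(\beta/2,0)$ is positive definite, and $K\ge T_{AA}$ as quadratic forms. Let $\kappa_1\ge\dots\ge\kappa_m>0$ be the eigenvalues of $K$.

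Since $1-K$ is a Schur complement of $1-T$, the condition $\kappa_1<1$ is equivalent to $\|T\|<1$. In that case, for every real $q>0$,

$$
\frac1q\ln\operatorname{Tr}\sigma^q=\ln Z_B-\frac1q\ln\det(1-K^q).\tag{2}
$$

To differentiate Eq. (2), put $D=K^{q-1}\oplus1_B$. Then $\det(1-DT)=Z_B^{-1}\det(1-K^q)$, and the first variation of Eq. (2) equals that of $-\ln\det(1-DT)$ at fixed $D$. It is therefore $-\langle n,\delta V\rangle$, where

$$
n(r,\tau)=\big[T(\tau,0)\,(1-DT)^{-1}D\,T(\beta,\tau)\big]_{rr}.\tag{3}
$$

The density $n$ is symmetric in time, because $(1-DT)^{-1}D=(D^{-1}-T)^{-1}$ is a symmetric matrix.

## III. The $\mathcal U(N)$ model and its large-$N$ functional

For $U>0$ consider

$$
H=\sum_{a=1}^N\sum_{r,s}h_{rs}\,c_r^{(a)\dagger}c_s^{(a)}+\frac U{2N}\sum_r\hat n_r^2,\qquad \hat n_r=\sum_ac_r^{(a)\dagger}c_r^{(a)}.\tag{4}
$$

The normal ordered model of Ref. [2] is obtained by $\mu\to\mu+U/2N$. Our error terms are uniform for $\mu$ in bounded sets, so they cover that model as well.

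Put $W=\operatorname{Tr}_Be^{-\beta H}$ and $Z=\operatorname{Tr}W$. The Rényi entropy of $A$ is

$$
S^{(q)}=\frac{\ln\operatorname{Tr}W^q-q\ln Z}{1-q}.
$$

For symmetric $V$ with $\|T\|<1$, define

$$
G_q(V)=\frac{\|V\|^2}{2U}+\ln Z_B-\frac1q\ln\det(1-K^q),\tag{5}
$$

and set $G_q=+\infty$ for other symmetric $V$. Our candidate for the entropy per species is

$$
s_q=\frac q{q-1}(g_1-g_q),\qquad g_q=\inf_VG_q(V).\tag{6}
$$

By Eq. (3), the stationary points of $G_q$ solve the gap equation

$$
V(r,\tau)=U\,n(r,\tau).\tag{7}
$$

We need two exact representations of $W$. The hopping expansion writes each matrix element of $W$ in the occupation basis as $\int dM\,e^{-U\|\mathcal L\|^2/2N}$. Here $M$ is a positive measure on many-particle paths, and $\mathcal L(r,\tau)$ is their total occupation. The corresponding element of $\sigma[V]^{\otimes N}$ is $\int dM\,e^{-\langle V,\mathcal L\rangle}$, with the same $M$. For any real $V$,

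$$
-\frac{U\|\mathcal L\|^2}{2N}=\frac{N\|V\|^2}{2U}-\langle V,\mathcal L\rangle-\frac U{2N}\Big\|\mathcal L-\frac{NV}U\Big\|^2.\tag{8}
$$

For the second representation, let $P_j$ project onto functions that are constant on each of $j$ equal time slices. Let $\eta$ be a centred Gaussian vector with covariance $(U/N)P_j$. Insert $P_j$ in the last norm of Eq. (8), and write the resulting factor as an average over $\eta$. Dominated convergence gives, for every $V\in\mathcal D$,

$$
W=e^{N\|V\|^2/2U}\lim_{j\to\infty}\mathbb E_\eta\Big[e^{iN\langle V,\eta\rangle/U}\,\sigma[V+i\eta]^{\otimes N}\Big].\tag{9}
$$

The limit holds in norm on each sector of fixed particle number in $A$, since these sectors are finite dimensional.

## IV. Rényi entropy for the $\mathcal U(N)$ model: integer index

Let $q\ge1$ be an integer and $\mathbf V=(V^1,\dots,V^q)\in\mathcal H^q$. Define $\mathbf T=\Sigma\,(T[V^1]\oplus\dots\oplus T[V^q])$, where $\Sigma$ permutes the copies of $A$ cyclically and fixes each copy of $B$. The free energy of one species on the replicated space-time is

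$$
\Phi(\mathbf V)=\ln\operatorname{Tr}\big(\sigma[V^1]\cdots\sigma[V^q]\big)=\sum_{k\ge1}\frac{\operatorname{tr}\mathbf T^k}k=\int d\mathfrak m\;e^{-\langle\mathbf V,\ell\rangle},\tag{10}
$$

where $\mathfrak m$ is a positive measure on closed paths. The sum is finite exactly when $\mathbf T$ has spectral radius below one. On this open set it is analytic and equals $-\ln\det(1-\mathbf T)$.

**Theorem 1.** *For each integer $q\geq1$, $G_q$ has a unique minimizer $V_q$, and it solves Eq. (7). Let $\Pi_q$ be the Hessian of $\Phi$ at $(V_q,\dots,V_q)$, that is, the density correlation function of one species. It is positive semidefinite and of trace class. For $q\ge2$,*

$$
S^{(q)}=Ns_q+\frac{\ln\det(1+U\Pi_q)-q\ln\det(1+U\Pi_1)}{2(q-1)}+O(1/N).\tag{11}
$$

*Moreover, for every $N\ge1$,*

$$
|S^{(q)}-Ns_q|\le2|\Lambda|\Big(\gamma+\sqrt{\beta U\gamma/2}\Big),\qquad\gamma=\frac{\beta(\|h\|+1/\beta)^2}{2U}+\frac12.\tag{12}
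$$

*Proof.* **The saddle.** By Eq. (10), $\Phi$ is nonnegative, convex and lower semicontinuous. It is finite for large constant potentials. Hence $\|\mathbf V\|^2/2U+\Phi(\mathbf V)$ has a unique minimizer, which is a stationary point.

This functional is invariant under cyclic shifts of the replicas. It is also invariant under reversing their order together with $\tau\to\beta-\tau$. The minimizer is therefore $(V_q,\dots,V_q)$ with $V_q$ symmetric. On such configurations the functional equals $qG_q$, which proves the first statement. From now on $\mathbf V$ denotes the minimizer.

**An exact formula.** Apply Eq. (8) to each of the $q$ factors of $\operatorname{Tr}W^q$. This gives

$$
\operatorname{Tr}W^q=e^{qNg_q}\;\mathbb E\,e^{-U\|X\|^2/2N},\qquad X=\mathcal L-N\mathbf V/U.\tag{13}
$$

Under the probability measure $\mathbb E$, the Laplace transform of $\mathcal L$ is $\mathbb Ee^{-\langle f,\mathcal L\rangle}=e^{N[\Phi(\mathbf V+f)-\Phi(\mathbf V)]}$. Stationarity says that $X$ has mean zero. Its covariance is $N\Pi_q$.

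Consider the occupation of one space-time point by one species. Weighting each visit to that point by $z$ changes $\mathbf T$ by a rank-one term proportional to $z-1$, so $\det(1-\mathbf T)$ is affine in $z$. The occupation is thus geometrically distributed, with mean $n=V_q/U$ and variance $n(1+n)$. Jensen's inequality in Eq. (13) gives

$$
0\le qNg_q-\ln\operatorname{Tr}W^q\le\frac U2\operatorname{tr}\Pi_q=q\Big(\frac{\langle1,V_q\rangle}2+\frac{\|V_q\|^2}{2U}\Big).\tag{14}
$$

For the constant potential $v=\|h\|+1/\beta$, we have

$$
\frac{\|V_q\|^2}{2U}\le g_q\le G_q(v)\le G_1(v)\le\gamma|\Lambda|.
$$

By Cauchy–Schwarz, the right side of Eq. (14) is then at most $q|\Lambda|(\gamma+\sqrt{\beta U\gamma/2})$. Using this bound at $q$ and at $1$ proves Eq. (12).

**Fluctuations.** Put $d\mathfrak m'=e^{-\langle\mathbf V,\ell\rangle}d\mathfrak m$. A loop in the $k$th term of Eq. (10) has $\|\ell\|^2\le\beta k^2$, and the mass of that term decays exponentially in $k$. All moments $\int\|\ell\|^p\,d\mathfrak m'$ are therefore finite.

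Let $\xi$ be a standard Gaussian vector in the range of $P_j$, and put $y=\sqrt{U/N}\,\langle\xi,\ell\rangle$. Then

$$
\mathbb Ee^{-U\|P_jX\|^2/2N}=\mathbb E_\xi\exp\Big[N\!\int d\mathfrak m'\,(e^{iy}-1-iy)\Big]=\mathbb E_\xi\,e^\alpha\cos\theta,
$$

where $\alpha$ and $\theta$ are the real and imaginary parts of the exponent. With $\alpha_0=-\frac U2\langle\xi,\Pi_q\xi\rangle$, Taylor's theorem gives $\alpha_0\le\alpha\le0$ and

$$
\alpha-\alpha_0\le\frac{U^2}{24N}\int\langle\xi,\ell\rangle^4d\mathfrak m',\qquad|\theta|\le\frac{U^{3/2}}{6\sqrt N}\int|\langle\xi,\ell\rangle|^3d\mathfrak m'.
$$

Now $|e^\alpha\cos\theta-e^{\alpha_0}|\le\alpha-\alpha_0+\theta^2/2$. By the moment bounds and Minkowski's inequality, the average of the right side is $O(1/N)$, uniformly in $j$. Also

$$
\mathbb E_\xi e^{\alpha_0}=\det(1+UP_j\Pi_qP_j)^{-1/2}.
$$

Letting $j\to\infty$ shows that the expectation in Eq. (13) is $\det(1+U\Pi_q)^{-1/2}+O(1/N)$. This proves Eq. (11). ∎

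At $q=1$ the functional is also invariant under time translations, so $V_1$ is the static Hartree potential. On a translation invariant lattice with density $\rho$ per species, $V_1=U\rho$.

Equation (12) assumes nothing about Bose condensation. When $A$ is a fixed fraction of the lattice, it shows that the entropy per site and per species converges at rate $1/N$, uniformly in the volume.

## V. The static approximation

Let $V$ be independent of time. Put $h_V=h+V>0$ and $\mathcal C=(e^{\beta h_V}-1)^{-1}$. Block inversion of $1-T$ gives

$$
1+\mathcal C_{AA}=(1-K)^{-1},\qquad\mathcal C_{BA}=(1-T_{BB})^{-1}T_{BA}(1-K)^{-1}.\tag{15}
$$

Consequently

$$
2[g_1-G_2(V)]=2g_1-\frac\beta U\sum_rV_r^2+2\operatorname{tr}\ln(1-e^{-\beta h_V})+\operatorname{tr}\ln(1+2\mathcal C_{AA}).\tag{16}
$$

This is the entropy per species of Ref. [2], where $1+2\mathcal C_{AA}$ is denoted $2M^A$. The following result applies however the static potential is chosen.

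**Theorem 2.** *Suppose $h_{AB}\neq0$. For real $q>0$ with $q\ne1$, no static potential solves Eq. (7). If $\bar V_2$ is the time average of $V_2$, then every static $V$ satisfies*

$$
s_2-2[g_1-G_2(V)]\ge\frac{\|V_2-\bar V_2\|^2}U>0.\tag{17}
$$

*Proof.* For static $V$, Eq. (3) reads $n(r,\tau)=[e^{-\tau h_V}Ye^{\tau h_V}]_{rr}$, with $Y=(1-DT)^{-1}-1$. Block inversion gives

$$
Y_{BA}=(1-T_{BB})^{-1}T_{BA}(1-K^q)^{-1},\qquad Y_{AB}=K^{q-1}Y_{BA}^{\mathsf T}.
$$

Using Eq. (15), we find

$$
\partial_\tau\sum_{r\in A}n(r,\tau)\Big|_{\tau=0}=\operatorname{tr}(Y_{AB}h_{BA}-h_{AB}Y_{BA})=-\operatorname{tr}\big[h_{AB}\,\mathcal C_{BA}\,f(K)\big],\tag{18}
$$

where $f(\kappa)=(1-\kappa)(1-\kappa^{q-1})/(1-\kappa^q)$. On $(0,1)$ this function has the sign of $q-1$.

Evaluate the trace in an orthonormal eigenbasis of $K$. Each basis vector $u$, extended by zero to $B$, is also an eigenvector of $\mathcal C_{AA}$. Hence

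$$
\langle u,h_{AB}\mathcal C_{BA}u\rangle=\langle u,h_V\mathcal Cu\rangle-\langle u,h_Vu\rangle\langle u,\mathcal Cu\rangle.
$$

The right side is the covariance of the energy with a strictly decreasing function of the energy. It is negative unless $u$ is an eigenvector of $h_V$, in which case it vanishes. If it vanished for every basis vector, we would have $h_{AB}=0$.

So Eq. (18) is nonzero, $n$ is not static, and Eq. (7) fails. Finally, strong convexity gives $G_2(V)-g_2\ge\|V-V_2\|^2/2U$, which implies Eq. (17). ∎

Physically, for $q>1$ particles flow into $A$ as imaginary time moves away from the cut. A static potential cannot follow this flow.

The discrepancy already appears at first order in $U$. Suppose $h>0$, and let $n^0$ be the density (3) at $V=0$ and $q=2$. Writing $V=Un$ in Eq. (7) and applying the implicit function theorem at $U=0$ gives

$$
g_2=G_2(0)-\frac U2\|n^0\|^2+O(U^2).
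$$

The minimum over static potentials has the same expansion with the time average $\bar n^0$ in place of $n^0$. The best static value thus falls short of $s_2$ by $U\|n^0-\bar n^0\|^2+O(U^2)$. The coefficient is positive by Eq. (18).

## VI. Rényi entropy of the 1D Bose gas: real index

Now let $\Lambda$ be an open chain. Thus $h$ is tridiagonal, with $t_r=-h_{r,r+1}>0$ and arbitrary site energies. Let $A$ be any interval, and let $N\ge m$.

For non-integer $q$ there is no loop representation like Eq. (10). We replace it by a positivity property of all the minors of $K$.

### A. Total positivity

Call a function $F$ on $\mathcal D+i\mathcal H$ *admissible* if it has the following two properties.

- For each $V\in\mathcal D$, the function $\eta\mapsto F(V+i\eta)$ is positive definite. In particular $|F(V+i\eta)|\le F(V)$.
- $F$ is log-convex on $\mathcal D$.

The exponentials $e^{-\langle V,\ell\rangle}$ are admissible. Both properties survive positive linear combinations, products and pointwise limits. The path expansion therefore shows that $Z_B$ is admissible.

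We use Fomin's theorem [9, Theorem 6.1]. Take a weighted directed graph, and let $\mathcal W(a,b)$ be the total weight of walks from $a$ to $b$. As formal power series in the edge weights,

$$
\det\big[\mathcal W(a_i,b_j)\big]_{i,j=1}^k=\sum_{\pi\in S_k}\operatorname{sgn}\pi\sum_{\omega_1,\dots,\omega_k}\prod_i\operatorname{wt}(\omega_i).\tag{19}
$$

The inner sum runs over walks $\omega_i:a_i\to b_{\pi(i)}$ such that, for $i<j$, the walk $\omega_j$ shares no vertex with the loop erasure of $\omega_i$.

**Lemma 1.** *Every minor of $K$ is admissible.*

*Proof.* Divide $[0,\beta]$ into slices $I$ of length $\delta$. Approximate $T$ by the time-ordered product of the matrices

$$
\exp\Big(-\delta\,h_{\rm diag}-\int_IV\,d\tau\Big)\prod_r(1+\delta t_rE_{r,r+1})\prod_r(1+\delta t_rE_{r+1,r}),
$$

where the $E_{rs}$ are matrix units. This product $T_\delta$ tends to $T$ as $\delta\to0$. Indeed, the error per slice is $O\big((\delta+\int_I|V|)^2\big)$, and the sum of these errors tends to zero.

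Each factor is the walk matrix of a planar layer. The layer has one horizontal wire per site and at most one slanted edge, which joins neighbouring wires. Concatenating the layers gives a planar network for $T_\delta$.

Now join the right end of every wire in $B$ back to its left end. For sites on one side of $A$, use nested arcs passing above the network. For sites on the other side, use nested arcs passing below it. Since $A$ is an interval, these arcs create no crossings.

The walk matrix from the left ends $a_i$ to the right ends $b_j$ of the wires in $A$ is the matrix $K_\delta$ built from $T_\delta$ as in Eq. (1), up to transposition. These ends lie on the outer face in the cyclic order $a_1,\dots,a_m,b_m,\dots,b_1$.

In Eq. (19) the loop erasures of the walks are pairwise disjoint. By planarity, only the identity permutation contributes. Every minor of $K_\delta$ is therefore a series of exponentials $e^{-\langle V,\ell\rangle}$ with nonnegative coefficients. For $\operatorname{Re}V\in\mathcal D$ and small $\delta$, the series converges absolutely.

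Each inequality that defines admissibility involves only finitely many potentials. It holds for small $\delta$, and so it holds in the limit. ∎

Let $V\in\mathcal D_s$. Then $K$ is nonsingular, its minors are nonnegative, and its entries are strictly positive. By the Gantmacher–Krein theorem, such a matrix has simple positive eigenvalues [13]. Thus $\kappa_1>\dots>\kappa_m$, and the $\kappa_i$ are analytic in $V$.

Let $u_i$ be real orthonormal eigenvectors of $K$, and put $v_k=u_1\wedge\dots\wedge u_k$. This vector spans the top eigenspace of the entrywise nonnegative matrix $\wedge^kK$. By Perron–Frobenius, we may choose its components nonnegative.

Lemma 1 has two consequences. First,

$$
\kappa_1\cdots\kappa_k=\max_{v\ge0,\ \|v\|=1}\langle v,\wedge^kK\,v\rangle\quad\text{is log-convex on }\mathcal D_s.\tag{20}
$$

Second, entrywise domination gives

$$
\big\|\wedge^kK[V+i\eta]\big\|\le\kappa_1\cdots\kappa_k[V]\qquad\text{for all }\eta\in\mathcal H.\tag{21}
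$$

### B. Entanglement spectrum

By Howe duality [10], the Fock space of $A$ is $\bigoplus_\lambda\mathcal R_\lambda\otimes\mathcal R'_\lambda$. The sum runs over partitions $\lambda$ with at most $m$ rows. The spaces $\mathcal R_\lambda$ and $\mathcal R'_\lambda$ carry the irreducible representations of $\mathcal U(m)$ and $\mathcal U(N)$ with highest weight $\lambda$. Moreover,

$$
\Gamma(K)^{\otimes N}=\bigoplus_\lambda\pi_\lambda(K)\otimes1.
$$

By Eq. (9), $W=\bigoplus_\lambda W_\lambda\otimes1$. Put $d_\lambda=\dim\mathcal R'_\lambda$ and $w_\lambda=\|W_\lambda\|$. Then $-\ln(w_\lambda/Z)$ is the lowest entanglement level in the sector $\lambda$.

For $\nu_1\ge\dots\ge\nu_m\ge0$ and $V\in\mathcal D_s$, define

$$
E_\nu(V)=\frac{\|V\|^2}{2U}+\ln Z_B+\sum_i\nu_i\ln\kappa_i,\qquad e(\nu)=\inf_VE_\nu(V).\tag{22}
$$

The last sum is a nonnegative combination of the functions $\ln(\kappa_1\cdots\kappa_k)$. By Eq. (20), $E_\nu$ is strongly convex.

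We have $\kappa_i\ge\|T^{-1}\|^{-1}\ge e^{-\beta\|h\|-\sqrt\beta\|V\|}$. Also $Z_B\geq1$, and $Z_B$ diverges at the boundary of $\mathcal D_s$. Hence $E_\nu$ has a unique minimizer in $\mathcal D_s$. Comparison with a fixed trial potential shows that $\|V\|$ and $Z_B$ at the minimizer are bounded for $\nu$ in bounded sets.

**Lemma 2.** *For $V\in\mathcal D_s$ and $\nu=\lambda/N$,*

$$
-\frac{NU}2\|\nabla E_\nu(V)\|^2-C(1+\nu_1)\le\ln w_\lambda-NE_\nu(V)\le0.\tag{23}
$$

*For a given model, $C$ depends only on upper bounds for $\|V\|$ and $Z_B[V]$.*

*Proof.* Put $p_k=\lambda_k-\lambda_{k+1}$, with $\lambda_{m+1}=0$. The space $\mathcal R_\lambda$ is the subrepresentation of $\bigotimes_k(\wedge^k\mathbb C^m)^{\otimes p_k}$ generated by the highest weight vector. Equation (21) therefore gives

$$
\|\pi_\lambda(K[V+i\eta])\|\le\prod_i\kappa_i^{\lambda_i}.
$$

Together with $|Z_B[V+i\eta]|\le Z_B[V]$ and Eq. (9), this proves the upper bound.

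For the lower bound, take $\psi=\bigotimes_kv_k^{\otimes p_k}$, with the $v_k$ computed at $V$. This unit vector is a unitary rotation of the highest weight vector, so it lies in $\mathcal R_\lambda$. Keeping the $v_k$ fixed, define

$$
F(V')=Z_B[V']^N\,\langle\psi,\pi_\lambda(K[V'])\psi\rangle=Z_B[V']^N\prod_k\langle v_k,\wedge^kK[V']\,v_k\rangle^{p_k}.
$$

Since $v_k\ge0$, Lemma 1 shows that $F$ is admissible.

By Bochner's theorem, there is a random vector $Y$ in the range of $P_j$ such that $F(V+i\eta)/F(V)=\mathbb Ee^{-i\langle\eta,Y\rangle}$ for $\eta$ in that range. Its mean is $-P_j\nabla\ln F$, and its covariance is $P_j(\nabla^2\ln F)P_j$. Averaging over $\eta$ in Eq. (9) gives

$$
\langle\psi,W_\lambda\psi\rangle=e^{NE_\nu(V)}\lim_{j\to\infty}\mathbb E\exp\Big(-\frac U{2N}\Big\|Y-\frac{NP_jV}U\Big\|^2\Big).\tag{24}
$$

The function $F$ is invariant under time reflection, so its gradient at $V$ is symmetric. First-order perturbation theory for the simple eigenvalues $\kappa_1\cdots\kappa_k$ then gives

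$$
\mathbb EY-NP_jV/U=-NP_j\nabla E_\nu(V).
$$

It remains to bound the variance of $Y$. The Dyson series bounds the first two derivatives of $T$ with respect to the $L^1$ norm of the variation. We also have $\|(1-T_{BB})^{-1}\|\le Z_B$ and the lower bound on the $\kappa_i$ given above. Hence

$$
|\langle f,(\nabla^2\ln F)f\rangle|\le C'(N+\lambda_1)\|f\|_{L^1}^2.
$$

The range of $P_j$ has an orthonormal basis of $j|\Lambda|$ step functions, each with $\|f\|_{L^1}^2=\beta/j$. The trace of the covariance is therefore at most $C'\beta|\Lambda|(N+\lambda_1)$, for every $j$. Jensen's inequality in Eq. (24) completes the proof. ∎

### C. Rényi and von Neumann entropies

Define

$$
b(\nu)=\sum_i\big[(1+\nu_i)\ln(1+\nu_i)-\nu_i\ln\nu_i\big].
$$

**Theorem 3.** *Let $A$ be an interval of an open chain, and let $\beta,U>0$.*

*(a) For every $R$ there is a constant $C$ such that*

$$
Ne(\lambda/N)-C\le\ln w_\lambda\le Ne(\lambda/N)\qquad\text{whenever }|\lambda|\le RN.
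$$

*(b) For every real $q>0$, $G_q$ has a unique minimizer $V_q$, and it solves Eq. (7). Both $V_q$ and $g_q$ are real analytic in $q$. As $N\to\infty$,*

$$
S^{(q)}=Ns_q+\begin{cases}O(1),&q>1,\\O(\ln N),&0<q<1.\end{cases}\tag{25}
$$

*(c) The von Neumann entropy satisfies $S^{(1)}/N\to\lim_{q\to1}s_q=b(\nu)$, where the $\nu_i$ are the eigenvalues of the Hartree correlation matrix restricted to $A$.*

*Proof.* Part (a) is Lemma 2 at the minimizer of $E_{\lambda/N}$.

**The minimizer.** For one mode and $0<x<1$,

$$
-\ln(1-x)=\max_{\nu\ge0}\,[\nu\ln x+b(\nu)],
$$

and the maximum is attained at $\nu=x/(1-x)$. For $x\ge1$ the supremum is infinite. With $x_i=\kappa_i^q$ the maximizers are ordered, so

$$
G_q(V)=\sup_{\nu_1\ge\dots\ge\nu_m\ge0}\big[E_\nu(V)+b(\nu)/q\big].\tag{26}
$$

Thus $G_q$ is lower semicontinuous and strongly convex. It has a unique minimizer $V_q$, which lies in the open set $\|T\|<1$ and is stationary. The Hessian there is at least $1/U$, so the analytic implicit function theorem gives analyticity in $q$.

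From now on $K$ and $Z_B$ are evaluated at $V_q$. Put $x_i=\kappa_i^q$ and $\nu_i^*=x_i/(1-x_i)$. Then $\nu_1^*>\dots>\nu_m^*>0$, and

$$
\nabla E_{\nu^*}(V_q)=\nabla G_q(V_q)=0.
$$

We abbreviate $\mathcal A=e^{N\|V_q\|^2/2U}Z_B^N$, so that $e^{qNg_q}=\mathcal A^q\prod_i(1-x_i)^{-N}$.

**Lower bound.** Consider integer vectors $\lambda$ with $|\lambda_i-N\nu_i^*|\le\sqrt N$ for all $i$. For large $N$ they are partitions. Since $\nabla E_\nu$ is affine in $\nu$, we have $\nabla E_{\lambda/N}(V_q)=O(N^{-1/2})$. Lemma 2 then gives

$$
w_\lambda^q\ge C^{-1}\mathcal A^q\prod_ix_i^{\lambda_i}.
$$

Weyl's dimension formula reads

$$
d_\lambda=\prod_{i<j\le m}\frac{\lambda_i-\lambda_j+j-i}{j-i}\;\prod_{i\le m}\frac{(\lambda_i+N-i)!\,(m-i)!}{(\lambda_i+m-i)!\,(N-i)!}.
$$

For the chosen $\lambda$, the first product is of order $N^{m(m-1)/2}$. The $i$th factor of the second is of order $N^{-(m-i)}\binom{\lambda_i+N-1}{\lambda_i}$. The powers of $N$ cancel, and so

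$$
\operatorname{Tr}W^q\ge\sum_\lambda d_\lambda w_\lambda^q\ge C^{-1}\mathcal A^q\prod_i\ \sum_{|l-N\nu_i^*|\le\sqrt N}\binom{l+N-1}{l}x_i^{\,l}.
$$

The $i$th sum equals $(1-x_i)^{-N}$ times the probability that a sum of $N$ independent geometric variables lies within $\sqrt N$ of its mean. By the central limit theorem, this probability stays bounded away from zero. Hence $\operatorname{Tr}W^q\ge C^{-1}e^{qNg_q}$ for every $q>0$.

**Upper bound for $q\ge1$.** Equation (21) says that the singular values of $K[V_q+i\eta]$ are weakly log-majorized by the $\kappa_i$. The function $y\mapsto-\ln(1-e^{qy})$ is convex and increasing. The majorization inequality [14] therefore gives, for the Schatten norm,

$$
\|\sigma[V_q+i\eta]\|_q\le\|\sigma[V_q]\|_q.
$$

Apply the triangle inequality to Eq. (9), first with a cutoff on the particle number in $A$, and then remove the cutoff. This yields $\operatorname{Tr}W^q\le e^{qNg_q}$.

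**Upper bound for $q<1$.** Let $p=m(m-1)/2$. Weyl's formula gives $\dim\mathcal R_\lambda\le(1+|\lambda|)^p$. Also $\prod_ix_i^{\lambda_i}\le\operatorname{tr}\pi_\lambda(K^q)$. By Lemma 2,

$$
\operatorname{Tr}W^q\le\mathcal A^q\sum_\lambda(1+|\lambda|)^p\,d_\lambda\operatorname{tr}\pi_\lambda(K^q).
$$

The weights $d_\lambda\operatorname{tr}\pi_\lambda(K^q)$ sum to $\operatorname{Tr}\Gamma(K^q)^{\otimes N}=\prod_i(1-x_i)^{-N}$. After normalization, they make $|\lambda|$ a sum of $mN$ independent geometric variables, whose $p$th moment is $O(N^p)$. Hence $\operatorname{Tr}W^q\le CN^pe^{qNg_q}$.

Combining these bounds at $q$ and at $1$ proves Eq. (25).

**Von Neumann entropy.** The functions $N^{-1}\ln\operatorname{Tr}W^q$ are convex in $q$ and converge to the differentiable function $qg_q$. Their derivatives therefore converge too. Since

$$
S^{(1)}=\ln Z-\partial_q\ln\operatorname{Tr}W^q\big|_{q=1},
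$$

we get $S^{(1)}/N\to-\partial_qg_q|_{q=1}$. By Eq. (26) and stationarity, $\partial_qg_q=-b(\nu^*)/q^2$. At $q=1$ the potential is the Hartree potential, and Eq. (15) identifies the $\nu_i^*$ with the eigenvalues of $\mathcal C_{AA}$. ∎

Part (c) confirms, for this model, the prescription for the von Neumann entropy proposed in Refs. [4,6]. Part (b) shows that the large-$N$ limit has no transition at any positive Rényi index, however strong the repulsion.

## VII. Conclusion

The large-$N$ Rényi entropy of thermal lattice bosons is that of free bosons in a self-consistent potential, together with a free energy correction, as proposed in Ref. [2]. However, the potential must depend on imaginary time. It is the unique minimizer of the functional (5). For integer indices we proved this on any finite lattice, together with the fluctuation correction. For an interval of an open chain we proved it for all positive indices, and determined the lowest entanglement level in every symmetry sector.

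Two questions remain open. The proof for non-integer indices uses planarity, so it does not cover rings, disconnected subsystems or higher dimensions. In those cases we have established the formula only for integer indices. Also, Eq. (11) and Theorem 3 take $N\to\infty$ on a fixed lattice, while the uniform bound (12) scales with the volume. Controlling the boundary term when the volume tends to infinity first would require an estimate on the decay of correlations.
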